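# Exact limits to the purity and entanglement of a two-dimensional levitated oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

The planar motion of a nanoparticle levitated in an optical cavity has been cooled to a state of purity 0.21, with quantum discord but no entanglement between orthogonal directions. The cavity addresses only one direction of the plane, and it was not known how much better control could improve this state. Here we determine theoretically the complete set of states that can be prepared through that direction, allowing arbitrary fields, measurements, feedback and post-selection. They are exactly the states obtained by adding a fixed Gaussian noise to the other direction. Its strength $\Lambda$ is the ratio of heating to trap anisotropy. The optimal purity is $1/(1+\Lambda)$. For $\Lambda<2$, the optimal logarithmic negativity shared by every pair of orthogonal directions is $\ln(2/\Lambda)$. With the measured parameters these values are 0.46 and 0.54. We also find the exact trade-off between the two quantities for Gaussian states. The optima require ideal control, but entanglement does not. In the same model, three interruptions of the tweezer turn the measured state into one with logarithmic negativity of at least 0.26, without any reduction of the heating.

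## Introduction

Coherent scattering into an optical cavity has brought levitated nanoparticles close to their motional ground state, first along one direction [1] and then along two [2,3]. Librational modes have followed [4,5]. Deplano et al. [6] cooled the transverse motion of a nanosphere while keeping its two resonances spectrally overlapped. They reported a two-dimensional purity of 0.209 (0.260 in an additional data set) and a discord of up to 0.048. Their state is separable, and they identified mechanical entanglement as the next goal.

In this geometry the light couples only to the motion along the cavity axis, the *bright mode*. The orthogonal *dark mode* is reached indirectly, through the anisotropy of the trap, and this hinders its cooling [7,8]. Børkje and Marin optimized the purity for a single stationary tone [9]. Darvishi and Rodríguez-Lara recently bounded the mean phonon numbers under stationary or periodic linearized control [10]. An energy bound does not limit the purity, since squeezed pure states can have any energy.

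For entanglement, the noise level above which a bilinear coupling becomes useless is known [11,12]. Proposed stationary schemes use several tones or cavity modes [13,14]. A recent numerical study of a single particle finds conditional entanglement with ideal detection and strongly reduced recoil heating [15]. To our knowledge, the best purity and the largest entanglement available under unrestricted control have not been determined.

In this work we find both, as consequences of a full description of the attainable states. The description covers non-Gaussian and conditional states, and uses no rotating-wave or weak-coupling approximation. We then give an explicit entangling sequence for the parameters of Ref. [6]. Our results are analytical, and all experimental numbers are taken from that reference.

## System

We use the model fitted to the data in Ref. [6]. The positions and momenta of a particle of mass $m$ are multiplied by $\sqrt{2m/\hbar}$ and $\sqrt{2/m\hbar}$ respectively, so that $[q_j,p_k]=2i\delta_{jk}$. A pure Gaussian state then has a covariance matrix of unit determinant. Without control,

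$$
\dot q=p,\qquad \dot p=-Kq+f,\qquad \langle f(t)f^T(t')\rangle=D\,\delta(t-t'). \tag{1}
$$

Along the trap axes $X$ and $Y$ we have $K=\mathrm{Diag}[\Omega_x^2,\Omega_y^2]$ and $D=\mathrm{Diag}[4\Gamma_x\Omega_x,4\Gamma_y\Omega_y]$. The classical Gaussian force $f$ describes photon recoil and gas collisions, with heating rates $\Gamma_j>0$. We omit the gas damping, which is about $10^{-4}\,\mathrm{s}^{-1}$.

The bright ($b$) and dark ($d$) directions are $(\sin\theta,\cos\theta)$ and $(\cos\theta,-\sin\theta)$. The optomechanical coupling rates fix the angle through $\tan\theta=g_x\sqrt{\Omega_x}/(g_y\sqrt{\Omega_y})$. The two modes interact through $c=K_{bd}=(\Omega_x^2-\Omega_y^2)\sin\theta\cos\theta$, which we assume nonzero. Our results depend on the single parameter

$$
\Lambda=\frac{\sqrt{\det D}}{|c|}
=\frac{8\sqrt{\Gamma_x\Gamma_y\Omega_x\Omega_y}}{|(\Omega_x^2-\Omega_y^2)\sin2\theta|}. \tag{2}
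$$

The main data set of Ref. [6] has $(\Omega_x,\Omega_y)/2\pi=(122.17,109.37)$ kHz, $(g_x,g_y)/2\pi=(14.13,10.37)$ kHz and $(\Gamma_x,\Gamma_y)/2\pi=(4.03,3.05)$ kHz. These values give $\Lambda=1.17$.

We call *protocol* any combination of Eq. (1) with:

- arbitrary quantum operations, pulsed or continuous, on the bright mode and an apparatus of any size;
- classical forces in any direction, which may depend on earlier measurement results;
- post-selection on those results.

The initial state is arbitrary but independent of the future noise, and the apparatus has no direct access to $f$. The definition includes any number of tones, squeezed light, photon counting and coherent feedback. It excludes detecting the light scattered into free space, and optical modes that couple directly to $q_d$.

## Discussion

Let $W(v)$ displace the dark mode by $v$ in phase space. For a $2\times2$ covariance matrix $S$, the additive noise channel on the dark mode is

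$$
\Phi_S(\sigma)=\int\frac{d^2v}{2\pi\sqrt{\det S}}\;e^{-v^TS^{-1}v/2}\;W(v)\,\sigma\,W^\dagger(v). \tag{3}
$$

Our main result consists of two statements. They are proved, together with all the consequences below, in the Supplementary Material.

**(I)** *After any protocol of duration $T$, the mechanical state is $\Phi_{S(T)}(\sigma)$ for some two-mode state $\sigma$. The matrix $S(T)$ is independent of the protocol, and converges to a matrix $S_\infty$ with $\sqrt{\det S_\infty}=\Lambda$.*

**(II)** *For every two-mode state $\sigma$, the state $\Phi_{S_\infty}(\sigma)$ can be prepared without post-selection, to any accuracy in trace norm.*

The convergence of $\det S(T)$ has a time constant of 14 µs for the main data set. Waiting and pre-cooling are themselves protocols, so the long-time limit is the relevant one, and we adopt it from now on.

The origin of (I) is simple. Some histories of the random force move the dark mode, while pushing on the bright mode just enough to cancel the effect of that motion. No apparatus can notice them, so none can undo them. Statement (II) says that all the remaining noise can be removed.

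The first consequence is the optimal purity $\mu=\mathrm{Tr}\,\rho^2$:

$$
\sup\mu=\frac{1}{1+\Lambda}. \tag{4}
$$

Table I shows that this is at least twice the measured purity in each data set, for the same trap and the same heating. It also shows that no improvement of the cavity or of its detector can bring this trap close to a pure state.

| Data set of Ref. [6] | $\sin2\theta$ | $\Lambda$ | Measured $\mu$ | Optimal $\mu$ | Optimal $E_N$ |
|---|---|---|---|---|---|
| 0 V (main) | 0.937 | 1.17 | 0.209 | 0.46 | 0.54 |
| 22.5 V | 0.927 | 1.10 | 0.219 | 0.48 | 0.60 |
| 35 V | 0.898 | 0.91 | 0.260 | 0.52 | 0.79 |

*Table I. Equations (4) and (5), evaluated at the central values of the published parameters.*

Statement (I) also gives $2n_d+1\equiv\sqrt{\det V_d}\ge1+\Lambda$, where $V_d$ is the covariance matrix of the dark mode. The matrix published in Ref. [6] has $\sqrt{\det V_d}=2.66$, to be compared with the limit of 2.17. For equal heating rates, close frequencies and negligible damping, the inequality of Ref. [10] bounds the time-averaged *total* phonon number from below by $\Lambda/2$. Here the same value bounds the thermal occupancy of the dark mode *alone*. It does so at every instant and also for conditional states, and it can be approached arbitrarily closely.

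We now turn to entanglement. Let $E_N(\phi)$ be the logarithmic negativity [16] between the directions $\phi$ and $\phi+\pi/2$. Its minimum over $\phi$ is independent of the reference frame, and is positive only if every pair of orthogonal directions is entangled. For $\Lambda<2$ we find

$$
\sup\,\min_\phi E_N(\phi)=\sup E_N(\text{bright}\,|\,\text{dark})=\ln\frac{2}{\Lambda}. \tag{5}
$$

For $\Lambda\ge2$ the bright and dark modes are always separable. This threshold agrees with Refs. [11,12]. Equation (5) adds the exact amount of entanglement available below it.

The optima (4) and (5) belong to different states. Among Gaussian states, and for $\Lambda<2$, the best compromise is the curve

$$
\mu=\frac{1}{1+a\Lambda},\qquad
\min_\phi E_N(\phi)=-\ln\left[a+\frac\Lambda2-\sqrt{a^2-1+\frac{\Lambda^2}{4}}\right],\qquad a\ge1 . \tag{6}
$$

Every point is realized by a state whose negativity is the same for all $\phi$. For the main data set, $a=2$ gives $\mu=0.30$, $E_N=0.28$ in every frame, and a discord of 0.32 between the bright and dark modes. The corresponding measured values are 0.209, zero and at most 0.048.

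The proof of (II) uses fast state swaps, strong squeezing and lossless memories, and it prepares the state at a chosen time. Such swaps can in principle be built from position couplings [17], but these resources are well beyond the apparatus of Ref. [6]. We therefore also give a sequence that needs only fast switching of the tweezer power and frequency:

1. Prepare the steady state measured in Ref. [6].
2. Switch the tweezer off three times for 3 µs, with 3 µs of full power between the interruptions. When on, the light is far detuned, so that the cavity is decoupled.
3. Leave the tweezer at full power for 9 µs.

The interruptions squeeze both trap modes, and the frequency splitting turns the two squeezed quadratures away from each other. We keep the full measured heating throughout, although recoil stops when the light is off. For $\phi$ measured from the $X$ axis, we obtain

$$
E_N(\phi)\ \ge\ \ln\frac{|\sin2\phi|}{0.77}. \tag{7}
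$$

The two diagonal directions thus have $E_N\ge0.26$. All pairs with $26^\circ\le\phi\le64^\circ$ are entangled, including the bright and dark modes. The diagonal pair remains entangled if both heating rates are raised by 30%, whereas their quoted uncertainties are below 9%.

This sequence lowers the purity and leaves $X$ and $Y$ themselves separable. The calculation also assumes that switching adds no technical noise. Squeezing by trap switching is an established technique [18,19], and its use to assist entanglement between two objects is known [20,21]. What Eq. (7) shows is that the natural anisotropy of an existing tweezer is already a sufficient coupling.

## Conclusions

We have characterized all the states of planar motion that can be prepared through one direction of a levitated oscillator. One ratio, $\Lambda$, fixes the optimal purity, the optimal frame-independent entanglement, and the Gaussian trade-off between them. For the trap of Ref. [6], ideal control would double the purity or entangle every pair of orthogonal directions. A 24 µs switching sequence is predicted to entangle a wide range of pairs at the present heating rates, and this remains to be tested experimentally.

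Going beyond these limits requires weaker heating, a more anisotropic trap, or direct optical access to the dark direction. Without the last option, a purity of 0.9 requires $\Lambda\le1/9$, that is, a frequency splitting of about $36\sqrt{\Gamma_x\Gamma_y}$ or more.

---

# Supplementary Material

## Model

Write $r=(q_d,p_d)^T$, $n=(0,1)^T$, $C=(-c,0)$ and $A=\begin{pmatrix}0&1\\-K_{dd}&0\end{pmatrix}$. In the bright–dark frame, with $f=(f_b,f_d)^T$, Eq. (1) becomes

$$
\dot r=Ar+n\,(f_d-cq_b),\qquad \dot q_b=p_b,\qquad \dot p_b=-K_{bb}q_b+Cr+f_b. \tag{S1}
$$

We define $S(t)$ by $S(0)=0$ and

$$
\dot S=FS+SF^T+BDB^T,\qquad F=A-LC,\qquad L=\frac{SC^T+D_{bd}\,n}{D_{bb}}, \tag{S2}
$$

where $B$ is the matrix with columns $-L$ and $n$. This is the Riccati equation of the classical Kalman–Bucy filter that estimates $r$ from the signal $Cr+f_b$. With $\lambda=c^2/D_{bb}$ and $K'=K_{dd}-cD_{bd}/D_{bb}$, its components are

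$$
\begin{aligned}
\dot S_{11}&=2S_{12}-\lambda S_{11}^2,\\
\dot S_{12}&=S_{22}-K'S_{11}-\lambda S_{11}S_{12},\\
\dot S_{22}&=-2K'S_{12}+\lambda(\Lambda^2-S_{12}^2).
\end{aligned} \tag{S3}
$$

Combining them gives

$$
\frac{d}{dt}\det S=\lambda S_{11}(\Lambda^2-\det S),\qquad
\det S(T)=\Lambda^2\left(1-e^{-\lambda\int_0^TS_{11}dt}\right). \tag{S4}
$$

For an observable and controllable time-invariant system, the Riccati solution exists at all times, is nonnegative, and converges to the unique positive definite stationary solution [22]. Here the two conditions are $\lambda>0$ and $\Lambda>0$. Since $S_{11}\simeq\lambda\Lambda^2t^3/3$ at short times, Eq. (S4) shows that $S(T)$ is invertible for every $T>0$. The limit $S_\infty$ has

$$
S_{12}=\frac{\sqrt{K'^2+\lambda^2\Lambda^2}-K'}{\lambda},\qquad
S_{11}=\sqrt{\frac{2S_{12}}{\lambda}},\qquad
S_{22}=\frac{\Lambda^2+S_{12}^2}{S_{11}}. \tag{S5}
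$$

The stationary $F$ has trace $-\lambda S_{11}<0$ and determinant $\sqrt{K'^2+\lambda^2\Lambda^2}>0$, so $e^{Ft}\to0$. The time constant quoted in the main text is $1/\lambda S_{11}$.

We will also use the quantum Lévy continuity theorem [23]. If the characteristic functions of a sequence of states converge pointwise to a continuous function, then this function describes a state, and the sequence converges to it in trace norm.

### Noise that no protocol can remove

Fix a protocol and a realization of $f$. Let $\rho[f]$ be the final mechanical state, left unnormalized if there is post-selection. Call a force history $h=(h_b,h_d)^T$ *invisible* if, for some path $v(t)$,

$$
\dot v=Av+nh_d,\qquad v(0)=0,\qquad Cv+h_b=0. \tag{S6}
$$

These conditions say that $q_b=p_b=0$, $r=v$ is a solution of Eq. (S1) with force $h$. By linearity, the time-dependent displacement $W(v(t))$ maps the free evolution with force $f$ onto that with force $f+h$. As a map on states, it also commutes with every operation on the bright mode and the apparatus, and with every feedback displacement. Therefore

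$$
\rho[f+h]=W(v(T))\,\rho[f]\,W^\dagger(v(T)). \tag{S7}
$$

We now extract an invisible part from the actual noise. Let $\Psi(t)$ satisfy $\dot\Psi=-\Psi F$ and $\Psi(T)=\mathbb 1$, and define

$$
e=\int_0^T\Psi Bf\,dt,\qquad H(t)=DB^T\Psi^T,\qquad G(t)=S\Psi^T. \tag{S8}
$$

The vector $e$ is Gaussian. By Eq. (S2) its covariance is $S(T)$, and $\langle f(t)e^T\rangle=H(t)$. Denote the rows of $H$ by $H_b$ and $H_d$. The definition of $L$ gives

$$
H_b=(-D_{bb}L^T+D_{bd}n^T)\Psi^T=-CG,
$$

and hence

$$
\dot G=FG+BH=AG-L(CG+H_b)+nH_d=AG+nH_d .
$$

Moreover $G(0)=0$ and $G(T)=S(T)$. The force $h=H\,S(T)^{-1}e$ is thus invisible, with path $v=G\,S(T)^{-1}e$ and $v(T)=e$.

The remainder $f_\perp=f-h$ satisfies $\langle f_\perp(t)e^T\rangle=0$. Since $f_\perp$ and $e$ are jointly Gaussian, they are independent. Equation (S7) gives $\rho[f]=W(e)\rho[f_\perp]W^\dagger(e)$, and averaging separately over $e$ and $f_\perp$ yields

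$$
\langle\rho[f]\rangle=\Phi_{S(T)}\big(\langle\rho[f_\perp]\rangle\big).
$$

Normalizing both sides proves (I).

Limits of protocols give nothing more. Suppose that $\Phi_{S(T_k)}(\sigma_k)\to\rho$ with $T_k\to\infty$. The characteristic functions of $\sigma_k$ converge to that of $\rho$ divided by a Gaussian, which is continuous. Hence $\sigma_k\to\sigma$ for some state $\sigma$, and $\rho=\Phi_{S_\infty}(\sigma)$.

The proof also applies to prescribed time-dependent $K$ and $D$, for which $\frac{d}{dt}\det S=S_{11}(\det D-c^2\det S)/D_{bb}$. If $\sqrt{\det D(t)}\ge\Lambda|c(t)|$ at all times, then $\det S$ cannot decrease while it is below $\Lambda^2$. Lowering the tweezer power reduces $c$ at least as fast as $\sqrt{\det D}$, so it cannot beat Eqs. (4) and (5).

### Preparation of the allowed states

We first build a pair of memory observables that track the dark mode. We then use them for continuous-variable teleportation [24]. In this subsection $F$, $L$ and $B$ take their stationary values.

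Divide $[0,T]$ into steps of length $\tau$. For step $k$, prepare a probe and a twin in a two-mode squeezed vacuum. Let $b_k$ be the quadratures of the probe, and $\bar b_k$ those of the twin with the sign of the momentum reversed. The two components of $\epsilon_k=b_k-\bar b_k$ commute, and their variances vanish at large squeezing. Swap the probe into the bright mode at the start of the step, and swap it out into a memory at the end. Let $Y_k$ be its final momentum.

By linearity, there are known matrices $M_k$ and $N_{kl}$ such that

$$
r(T)=r^0+\sum_kM_kb_k,\qquad Y_k=Y_k^0+\sum_{l\le k}N_{kl}b_l .
$$

Here $r^0$ and $Y_k^0$ depend only on $r(0)$ and $f$. They are obtained from Eq. (S1) by restarting $q_b$ and $p_b$ from zero at each step. Define the memory observables

$$
R=\sum_kM_k\bar b_k+\sum_ke^{F(T-k\tau)}L\Big(Y_k-\sum_{l\le k}N_{kl}\bar b_l\Big). \tag{S9}
$$

Then

$$
r(T)-R=P\,r(0)+\eta+\epsilon,\qquad
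P\,r(0)+\eta\equiv r^0-\sum_ke^{F(T-k\tau)}LY_k^0, \tag{S10}
$$

where $P$ is a real matrix, $\eta$ is linear in $f$, and $\epsilon$ is linear in the $\epsilon_k$.

Consider $\tau\to0$ at fixed $T$. In the restarted system $q_b=O(\tau^{3/2})$ in root mean square. Hence $r^0$ converges to the solution of $\dot r=Ar+nf_d$, and $Y_k^0$ equals the integral of $Cr+f_b$ over step $k$, up to $O(\tau^{5/2})$. The sum in Eq. (S10) therefore converges to $z(T)$, where $\dot z=Fz+L(Cr+f_b)$ and $z(0)=0$. The difference obeys $\frac{d}{dt}(r-z)=F(r-z)+Bf$. It follows that

$$
P\to e^{FT},\qquad
\langle\eta\eta^T\rangle\to\int_0^Te^{Ft}BDB^Te^{F^Tt}dt=S_\infty-e^{FT}S_\infty e^{F^TT}. \tag{S11}
$$

The two components of $Pr(0)+\eta+\epsilon$ have commutator $2i\det P$. Since $r(T)$ commutes with the memory, Eq. (S10) gives $[R_1,R_2]=-2is^2$ with $s^2=1-\det P$. This is positive for small $\tau$.

Now prepare the target $\sigma$ in two further modes of the apparatus, with quadratures $b_\sigma$ and $r_\sigma$. The components of $R-s\,r_\sigma$ commute. Measure them, and displace the dark mode by minus the result. Finally, swap $b_\sigma$ into the bright mode. The two mechanical modes are now described by

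$$
b_\sigma\qquad\text{and}\qquad s\,r_\sigma+P\,r(0)+\eta+\epsilon . \tag{S12}
$$

The target modes, $r(0)$, $\eta$ and $\epsilon$ are mutually independent. Take large squeezing first, then $\tau\to0$, then $T\to\infty$. We obtain $\epsilon\to0$, $P\to0$, $s\to1$ and $\langle\eta\eta^T\rangle\to S_\infty$. The characteristic function converges pointwise to that of $\Phi_{S_\infty}(\sigma)$, which proves (II).

### Bounds on purity and negativity

The two channel estimates needed here are known [25,26], and we include short derivations. Applying the same one-mode symplectic map to both modes commutes with rotations of the plane. It changes neither $\mu$ nor any $E_N(\phi)$, so we may take $S_\infty=\Lambda\mathbb 1$.

With $\hat N$ the number operator, define

$$
\Theta_\nu=\frac{2}{\nu+1}\left(\frac{\nu-1}{\nu+1}\right)^{\hat N}.
$$

For $\nu>0$, its Wigner function is the normalized Gaussian of covariance $\nu\mathbb 1$. Its operator norm is $2/(\nu+1)$, and its trace norm is $\max(1,1/\nu)$. The parity operator is $\Theta_0/2$.

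The purity of $\rho=\Phi_{S_\infty}(\sigma)$ is the expectation of the swap operator in $\rho\otimes\rho$. The swap of the two dark modes is the parity of their normalized difference, and this mode receives noise of covariance $\Lambda\mathbb 1$. Averaging over the noise turns the parity into $\Theta_\Lambda/2$. Therefore

$$
\mu=\mathrm{Tr}\left[(\sigma\otimes\sigma)\left(\mathrm{SWAP}_b\otimes\tfrac12\Theta_\Lambda\right)\right]\le\frac{1}{1+\Lambda}. \tag{S13}
$$

Equality holds when $\sigma$ is the vacuum. Together with (II), this proves Eq. (4). The bound on $V_d$ follows from $V_d=V_d^\sigma+S_\infty$ and Minkowski's determinant inequality.

For the negativity, let $Z=\mathrm{Diag}[1,-1]$. Given an ancilla with quadratures $r_E$, the combination $Zr+\sqrt2\,r_E$ is canonical, so it is one output of a Gaussian unitary. Apply this unitary to $\sigma\otimes\Theta_{\Lambda/2}$ and trace out the other output. The result has the characteristic function of the partial transpose $\rho^{T_d}$. A partial trace cannot increase the trace norm, so

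$$
E_N(\text{bright}\,|\,\text{dark})=\ln\|\rho^{T_d}\|_1\le\max\left(0,\ln\frac2\Lambda\right). \tag{S14}
$$

This also bounds $\min_\phi E_N(\phi)$. For $\Lambda\ge2$, the channel can be realized by heterodyne detection, preparation of a coherent state, and added noise $(\Lambda-2)\mathbb 1$. Its output is then separable.

### Optimal Gaussian states

Consider a two-mode covariance matrix $V$ with diagonal blocks $\alpha,\beta$ and off-diagonal block $\gamma$. The Gaussian state has $\mu=(\det V)^{-1/2}$ and $E_N=\max(0,-\ln\tilde\nu)$, where $\tilde\nu^2$ is the smaller root of [16]

$$
\Pi(x)=x^2-(\det\alpha+\det\beta-2\det\gamma)\,x+\det V. \tag{S15}
$$

If $\Phi_{S_\infty}(\sigma)$ is Gaussian, so is $\sigma$. A mixed Gaussian $\sigma$ is a pure one subjected to random displacements, which can increase neither $\mu$ nor $E_N$. We may thus take $\sigma$ pure. Local symplectic maps turn it into a two-mode squeezed vacuum, and give

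$$
\alpha=a\mathbb 1,\qquad \beta=a\mathbb 1+S',\qquad \gamma=\sqrt{a^2-1}\,Z .
$$

Here $a\ge1$, $\det S'=\Lambda^2$, and $\mathrm{Tr}\,S'=2\Lambda y$ with $y\ge1$. It follows that

$$
\det V=1+2a\Lambda y+a^2\Lambda^2,\qquad
\Pi(x)=x^2-(4a^2-2+2a\Lambda y+\Lambda^2)\,x+\det V .
$$

The purity is largest at $y=1$. Also $\partial_y\Pi=2a\Lambda(1-x)$. If $\Pi$ has a root $x<1$ for some $y$, then $\Pi(x)\le0$ at $y=1$, where the smaller root is therefore at most $x$. Thus $y=1$ optimizes both quantities. At this value,

$$
\mu=\frac1{1+a\Lambda},\qquad \tilde\nu=a+\frac\Lambda2-\sqrt{a^2-1+\frac{\Lambda^2}{4}} . \tag{S16}
$$

For $\Lambda<2$, $\tilde\nu$ decreases from 1 at $a=1$ to $\Lambda/2$ as $a\to\infty$.

The symplectic eigenvalues of this state are $d_\pm=\sqrt{1+a\Lambda+\Lambda^2/4}\pm\Lambda/2$. The Gaussian discord formula [27], also used in Ref. [6], gives for measurements on the bright mode

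$$
\mathcal D=\mathcal S(a)-\mathcal S(d_+)-\mathcal S(d_-)+\mathcal S(1+\Lambda),
$$

where $\mathcal S(x)=\frac{x+1}{2}\ln\frac{x+1}{2}-\frac{x-1}{2}\ln\frac{x-1}{2}$. With $a=2$ and $\Lambda=1.1675$, we find $\mathcal D=0.955-1.196-0.479+1.042=0.32$.

### Entanglement in every frame

It remains to make the negativity independent of $\phi$. Let $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and squeeze the bright mode of the $y=1$ state by $e^{\xi J}$. This commutes with $\Phi_{S_\infty}$ and preserves the purity and the bright–dark correlations. The blocks become

$$
\alpha=a\,e^{2\xi J},\qquad \beta=(a+\Lambda)\mathbb 1,\qquad \gamma=\sqrt{a^2-1}\,(Z\cosh\xi+JZ\sinh\xi).
$$

In a frame rotated by $\phi$ from the cavity axis, the off-diagonal block is

$$
\gamma_\phi=\gamma\cos^2\phi-\gamma^T\sin^2\phi+(\beta-\alpha)\sin\phi\cos\phi .
$$

Using $\det(x_0\mathbb 1+x_1J+x_2JZ+x_3Z)=x_0^2-x_1^2+x_2^2-x_3^2$, we find

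$$
\det\gamma_\phi=1-a^2+\sin^22\phi\left[(a+\Lambda/2)^2-(1+a\Lambda)\cosh^2\xi\right]. \tag{S17}
$$

Since $(a+\Lambda/2)^2\ge1+a\Lambda$, we can choose $\xi$ so that the bracket vanishes. Both $\det V$ and $\det\alpha+\det\beta+2\det\gamma$ are symplectic invariants. The polynomial (S15) is then the same in every frame, and Eq. (S16) holds for all $\phi$. This proves Eq. (6). Letting $a\to\infty$ and using Eq. (S14) proves Eq. (5).

## Switching sequence

With the cavity decoupled, the modes $j=x,y$ evolve independently. Let $u_j$ solve $\ddot u_j=-\Omega_j^2u_j$ when the tweezer is on and $\ddot u_j=0$ when it is off. Write $u_j'=\dot u_j/\Omega_j$, and start from $(u_j,u_j')=(0,1)$. The operator

$$
U_j=\frac{u_jp_j-\dot u_jq_j}{\sqrt{\Omega_j}}
$$

obeys $\dot U_j=u_jf_j/\sqrt{\Omega_j}$. Therefore

$$
\mathrm{Var}\,U_j=\mathrm{Var}\,U_j(0)+\frac{4\Gamma_j}{\Omega_j}I_j,\qquad I_j=\Omega_j\int u_j^2\,dt. \tag{S18}
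$$

The initial variances are the normalized position variances reported in Ref. [6], namely 2.13 for $X$ and 2.47 for $Y$.

Consider a stage of duration $t$, with $\psi=\Omega_jt$, that takes $(u_0,u_0')$ to $(u_1,u_1')$:

- With the tweezer off, $u_1=u_0+\psi u_0'$ and $u_1'=u_0'$. The integral grows by $\Delta I=\psi(u_0^2+u_0u_1+u_1^2)/3$.
- With the tweezer on, $u_1=u_0\cos\psi+u_0'\sin\psi$ and $u_1'=u_0'\cos\psi-u_0\sin\psi$. The integral grows by $\Delta I=[\psi(u_0^2+u_0'^2)+u_0u_0'-u_1u_1']/2$.

For 3 µs, $\psi=2.30285$ for $X$ and $2.06158$ for $Y$. Table II lists the results.

| Stage | $u_x$ | $u_x'$ | $\Delta I_x$ | $u_y$ | $u_y'$ | $\Delta I_y$ |
|---|---|---|---|---|---|---|
| off, 3 µs | 2.303 | 1 | 4.07 | 2.062 | 1 | 2.92 |
| on, 3 µs | −0.795 | −2.381 | 7.46 | −0.090 | −2.290 | 6.34 |
| off, 3 µs | −6.279 | −2.381 | 34.58 | −4.810 | −2.290 | 16.20 |
| on, 3 µs | 2.426 | 6.262 | 51.81 | 0.248 | 5.321 | 34.10 |
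| off, 3 µs | 16.846 | 6.262 | 253.74 | 11.218 | 5.321 | 88.42 |
| on, 9 µs | 17.324 | −4.785 | 1209.97 | 10.640 | 6.398 | 472.49 |

*Table II. Values at the end of each stage for the main data set.*

The totals are $I_x=1561.6$ and $I_y=620.5$. With $4\Gamma_x/\Omega_x=0.13195$ and $4\Gamma_y/\Omega_y=0.11155$, Eq. (S18) gives $\mathrm{Var}\,U_x=208.2$ and $\mathrm{Var}\,U_y=71.68$.

Let $\tilde\Sigma_\phi$ be the symplectic form with its sign reversed on the direction $\phi+\pi/2$. Williamson's theorem, applied to the partially transposed covariance matrix, gives $V+i\tilde\nu\,\tilde\Sigma_\phi\ge0$. For the coefficient vectors $w_x$ and $w_y$ of $U_x$ and $U_y$, this implies

$$
\mathrm{Var}\,U_x\;\mathrm{Var}\,U_y\ \ge\ \tilde\nu^2\,(w_x^T\tilde\Sigma_\phi w_y)^2. \tag{S19}
$$

In the $X$–$Y$ frame, the position–momentum block of $\tilde\Sigma_\phi$ is the reflection $\begin{pmatrix}\cos2\phi&\sin2\phi\\\sin2\phi&-\cos2\phi\end{pmatrix}$. Hence

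$$
w_x^T\tilde\Sigma_\phi w_y=\left(\sqrt{\frac{\Omega_y}{\Omega_x}}\,u_xu_y'-\sqrt{\frac{\Omega_x}{\Omega_y}}\,u_x'u_y\right)\sin2\phi=158.68\,\sin2\phi .
$$

We conclude that $\tilde\nu\,|\sin2\phi|\le122.16/158.68<0.77$. The state is Gaussian, so Eq. (7) follows. With both heating rates multiplied by 1.3, the variances become 270.0 and 92.4. Their geometric mean, 158.0, is still below 158.68, so the diagonal directions remain entangled.
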